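\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\db}{\bar\partial}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[Sharp decay with nonlinear damping]{Sharp energy decay rates for the wave equation with nonlinear damping in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal exponent of energy decay for compactly supported solutions of arbitrary size of $u_{tt}-\Delta u+|u_t|^{r-1}u_t=0$ in $\R^d$, when $d=2$, $15/7<r\le 3$ and when $d=3$, $9/5<r\le 2$. The rate is $t^{-\frac1{r-1}+\frac{d-1}2}$, and it becomes $(\ln t)^{-\frac{d-1}2}$ at the endpoint. For radial solutions in these dimensions the result holds for all $1+\frac2d<r\le1+\frac2{d-1}$.
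\end{abstract}

\maketitle

\section{Introduction and Statement of the results}

Let $d\in\{2,3\}$ and $g(v)=|v|^{r-1}v$. We study real solutions of
\begin{equation}\label{system}
\left\{
\begin{array}{ll}
\partial_t^2u-\Delta u+g(\partial_tu)=0 & \text{in }\R_+\times\R^d,\\
u(0)=u_0,\quad \partial_tu(0)=u_1, &
\end{array}\right.
\end{equation}
for exponents in the range
\begin{equation}\label{range}
1+\frac2d<r\le1+\frac2{d-1}.
\end{equation}
For these exponents $H^1\subset L^{2r}$. By \cite{LS,Brezis}, data $(u_0,u_1)\in H^2\times H^1$ generate a unique global solution, whose derivatives of order at most two belong to $L^\infty_{loc}(\R_+,L^2)$. The map $t\mapsto(u,u_t)$ is right differentiable in $H^1\times L^2$, and supports propagate with speed at most one. The energy
\[
E_u(t)=\frac12\int_{\R^d}\left(|\nabla u|^2+|u_t|^2\right)dx
\]
obeys
\begin{equation}\label{energy}
E_u'(t)=-\int_{\R^d}|u_t|^{r+1}dx .
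\end{equation}

We recall the earlier results on the decay of $E_u$, in any dimension. Mochizuki and Motai \cite{MM} proved logarithmic decay for weighted data when $1<r\le1+\frac2d$, and found solutions whose energy does not decay when $r>1+\frac2{d-1}$. Polynomial rates for compactly supported data were obtained by Todorova and Yordanov \cite{TY} for $d\geq3$ and $r$ close to $1$, and by Wakasa and Yordanov \cite{WY} for $d=1$ and $r<3$. Daoulatli \cite{D}, whose paper is our starting point, treated localized damping in exterior domains. He obtained polynomial rates for all $r<1+\frac2d$, with an exponent smaller than $\frac{d+2-dr}{r-1}$. This bound vanishes where \eqref{range} begins.

In the range \eqref{range}, the closest results concern small smooth data with $d=2$ and $r=3$. Following Kubo \cite{Kubo} and Katayama, Murotani and Sunagawa \cite{KMuS}, Katayama, Matsumura and Sunagawa \cite{KMS} proved that $E_u(t)=O((\ln t)^{-1/2+\delta})$ for $\delta>0$. Nishii, Sunagawa and Terashita \cite{NST} extended this analysis to weakly dissipative cubic terms, and asked for the optimal rates in that setting. All the rates just quoted are upper bounds.

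Our purpose is to find the true rate, with no restriction on the size of the data. The upper bound needs the following assumption.

\begin{description}
\item[Hyp A] Either $d=2$ and $r>\frac{15}7$, or $d=3$ and $r>\frac95$, or the data are radial.
\end{description}

We put
\[
m=\frac{d-1}2,\qquad \nu=\frac1{r-1}-m,\qquad \alpha=(r-1)\nu=1-m(r-1).
\]
Condition \eqref{range} says that $0\le\nu<\frac12$, and it implies $0\le\alpha<\frac12$. The rate is given by the function
\[
\Theta(t)=\begin{cases}(2+t)^{\nu}&\text{if }r<1+\frac2{d-1},\\[2pt]
(\ln(2+t))^{\frac1{r-1}}&\text{if }r=1+\frac2{d-1}.\end{cases}
\]

\begin{theorem}\label{th1}
Assume \eqref{range} and Hyp A. Let $(u_0,u_1)\in H^2\times H^1$ be supported in $\{|x|\le R\}$. Then the solution of \eqref{system} satisfies
\begin{equation}\label{main1}
\int_0^\infty\!\!\int_{\R^d}(R+t-|x|)\,|u_t|^{r+1}dx\,dt\le C
\end{equation}
and
\begin{equation}\label{main2}
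E_u(t)\le\frac{C}{\Theta(t)}\quad\text{for all }t\geq0,
\end{equation}
where $C$ depends only on $d$, $r$, $R$ and a bound for $\|u_0\|_{H^2}+\|u_1\|_{H^1}$. Moreover $\Theta(t)E_u(t)\to0$ as $t\to\infty$.
\end{theorem}

The next result shows that the exponent in \eqref{main2} cannot be improved, even for small smooth data.

\begin{theorem}\label{th2}
Assume \eqref{range}. There exist radial data $u_0,u_1\in C_c^\infty(\{|x|<1\})$, as small as we wish in any prescribed $C^l$ norm, such that
\begin{equation}\label{main3}
\int_0^\infty E_u(t)\,\Theta'(t)\,dt=\infty .
\end{equation}
In particular $\limsup_{t\to\infty}\Theta(t)(\ln\Theta(t))^{1+\delta}E_u(t)=\infty$ for every $\delta>0$. If $\nu>0$, we also have $\limsup_{t\to\infty}t^\nu(\ln t)E_u(t)>0$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For $\Box u+u_t^3=0$ in $\R^2$ we obtain $E_u(t)\le C(\ln(2+t))^{-1/2}$. For this equation, both the smallness assumption and the loss $\delta$ in \cite{KMS} are removed, and the exponent $1/2$ is optimal. For $\Box u+|u_t|u_t=0$ in $\R^3$ the optimal power of $\ln t$ is $-1$.
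\item The last assertion of Theorem \ref{th1} excludes a lower bound $E_u\geq c/\Theta$. This is why optimality takes the form \eqref{main3}.
\item We do not prove \eqref{main2} for nonradial data when $d=2$, $2<r\le\frac{15}7$ or $d=3$, $\frac53<r\le\frac95$. The proof also uses the symmetries of \eqref{system}, and it does not cover the obstacles and variable dampers of \cite{D}.
\end{enumerate}
\end{remark}

The rate is not the one that geometric optics first suggests. Along an outgoing ray the amplitude $v=|x|^mu_t$ approximately solves $2v'+t^{\alpha-1}g(v)=0$, so that $|v|\lesssim1/\Theta$. A pulse of fixed width would then have energy $O(\Theta^{-2})$. However, the damping also produces a weak incoming wave. This wave crosses the origin, follows the pulse at a large distance, and is damped and reflected in its turn. The successive echoes widen the pulse to about $\Theta(t)$, and the main difficulty is to measure their total effect.

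For Theorem \ref{th1} we use the scaling multiplier of Morawetz \cite{Mor}, written as a weighted energy identity plus the identity of Dafermos and Rodnianski \cite{DR} with weight $|x|$. The damping gives a good term, which is the integral \eqref{main1}, and a bad term of the same order, which is the echo. The key point is that, up to controlled errors, the bad term is at most $4/5$ of the good one. For Theorem \ref{th2} we show that the passage from one echo to the next is described, up to a summable error, by a Markov kernel. The integral of the amplitude across an echo is therefore almost preserved through infinitely many reflections.

We borrow three further ideas. The reduction to an equation along rays goes back to John and H\"ormander (see \cite{Hor}), and it is the basis of \cite{Kubo,KMuS,KMS}. The combination of contractivity with scaling is in the spirit of B\'enilan and Crandall \cite{BC}. Lemma \ref{interior} is a nonlinear version of an inequality of Klainerman and Sideris \cite{KS}.

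Section 2 collects the estimates that follow from the symmetries of the equation. Theorems \ref{th1} and \ref{th2} are proved in Sections 3 and 4.

\section{Estimates along light cones}

We write $x=\rho\omega$ with $\rho=|x|$, and
\begin{gather*}
s=t-\rho,\qquad \tau=\frac{t+\rho}2,\qquad L=\partial_t+\partial_\rho,\qquad \Lb=\partial_t-\partial_\rho,\\
|\partial w|^2=w_t^2+|\nabla w|^2,\qquad |\db w|^2=(Lw)^2+\rho^{-2}|\nabla_\omega w|^2,\\
S=t\partial_t+x\cdot\nabla=s\partial_t+\rho L,\qquad \Omega_{ij}=x_i\partial_j-x_j\partial_i .
\end{gather*}
In the coordinates $(s,\tau,\omega)$ we have $L=\partial_\tau$, $\Lb=2\partial_s$ and $dt\,d\rho=ds\,d\tau$. We translate time so that the solution is supported inside the forward light cone.

\begin{definition}
Let $1\le s_0<t_0$. A solution $u$ on $\{t\ge t_0\}$ with data in $H^2\times H^1$ is \emph{admissible}, with constant $M$, if it vanishes for $s\le s_0$ and if at $t=t_0$
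\[
E_u+E_{u_t}+E_{Su}+\sum_{i<j}E_{\Omega_{ij}u}+\int\Big(s|\partial u|^2+t|\db u|^2+\frac{u^2}\rho\Big)dx\le M .
\]
Here $u_{tt}(t_0)$ is computed from the equation.
\end{definition}

From now on $u$ is admissible, and all integrals are restricted to $t\geq t_0$. Constants, including those implied by $\lesssim$, depend only on $d$, $r$, $M$ and the parameter $\varepsilon$ of Section 3. They do not depend on $s_0$ or $t_0$. We denote by $\int_{C_s}$ the integral on the cone $\{t-\rho=s\}$ with measure $\rho^{2m}d\rho\,d\omega$. Statements about a fixed time, cone or ray are meant almost everywhere.

\begin{proposition}\label{fields}
For $w\in\{u,u_t,Su,\Omega_{ij}u\}$ we have
\begin{equation}\label{vf}
E_w(t)+\int_{C_s}|\db w|^2\lesssim1,\qquad \int_{\mathbb S^{d-1}}\rho^{2m}w(t,\rho\omega)^2d\omega\lesssim s\quad(s>0).
\end{equation}
Furthermore
\begin{equation}\label{vfdiss}
\iint|u_t|^{r-1}|\nabla_\omega u_t|^2dx\,dt\lesssim1 .
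\end{equation}
\end{proposition}

\begin{proof}
Let $\tilde u$ be another solution, and let $g_1(v)=|v|^{(r-1)/2}v$. We have $(g(a)-g(b))(a-b)\geq c(g_1(a)-g_1(b))^2$. The energy identity for $\tilde u-u$, on a slab and outside a cone, therefore gives
\[
E_{\tilde u-u}(t)+\int_{C_s}|\db(\tilde u-u)|^2+\iint|g_1(\tilde u_t)-g_1(u_t)|^2dx\,dt\lesssim E_{\tilde u-u}(t_0).
\]
We take for $\tilde u$ a forward time translate of $u$, a rotation of $u$, or the solution $\lambda^{-\kappa}u(\lambda t,\lambda x)$, where $\lambda>1$ and $\kappa=\frac{r-2}{r-1}$. At $t=t_0$ the difference quotients converge in the energy norm to $u_t$, $\Omega_{ij}u$ and $Su-\kappa u$. Weak lower semicontinuity gives \eqref{vfdiss} and the first part of \eqref{vf}. (For the flux, integrate over an arbitrary interval of values of $s$ before passing to the limit.) The second part of \eqref{vf} follows from $|w(t,\rho\omega)|\le\int_\rho^t|\partial_\rho w|$ and the Cauchy--Schwarz inequality.
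\end{proof}

The part of the solution which lags behind the front is measured by
\[
\cT(W)=\sup_t\int_{s\geq W}|\partial u|^2dx+\iint_{s\geq W}|u_t|^{r+1}dx\,dt .
\]
For $t_0\le t_1<t_2$, the energy identity inside a cone reads
\begin{equation}\label{cone}
\Big[\int_{s\geq W}|\partial u|^2dx\Big]_{t_1}^{t_2}+2\int_{t_1}^{t_2}\!\!\int_{s\geq W}|u_t|^{r+1}dx\,dt=\int_{C_W\cap\{t_1<t<t_2\}}|\db u|^2 .
\end{equation}
Consequently
\begin{equation}\label{tailflux}
\cT(W)\lesssim1,\qquad \cT(W)\lesssim\frac1W+\int_{C_W}|\db u|^2 .
\end{equation}

Next we write the equation along the outgoing rays.

\begin{lemma}\label{transport}
We have
\begin{equation}\label{ray0}
2\tau Lu_t+2mu_t+\rho g(u_t)=h,\qquad\text{with}\quad\int_{C_s}h^2\lesssim1 .
\end{equation}
Hence $V=\tau^mu_t$, $y=\tau^\alpha g(V)$ and $H=\tau^mh$ satisfy
\begin{equation}\label{ray}
2\tau LV+\frac\rho\tau\,y=H,\qquad \iint_{\rho\geq s}H^2d\tau\,d\omega\lesssim1\quad\text{for each }s.
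\end{equation}
\end{lemma}

\begin{proof}
Multiply the equation by $\rho$ and substitute
\[
u_{tt}-u_{\rho\rho}=2Lu_t-L^2u,\qquad \rho L^2u=LSu-Lu-sLu_t,\qquad u_\rho=Lu-u_t .
\]
This gives \eqref{ray0} with $h=LSu+(d-2)Lu+\rho^{-1}\sum_{i<j}\Omega_{ij}^2u$. The bound for $h$ follows from \eqref{vf}.
\end{proof}

Far from the front we use the following estimate instead.

\begin{lemma}\label{interior}
We have $t\|\nabla u_t(t)\|_{L^2(\rho\le t/2)}\lesssim1$.
\end{lemma}

\begin{proof}
Put $v=u_t$. By \eqref{vf}, the functions
\[
tv_t+x\cdot\nabla v=\partial_tSu-v,\qquad t\partial_iv+x_i\Delta u=\partial_iSu-\partial_iu+\sum_j\Omega_{ij}\partial_ju
\]
are bounded in $L^2$. We insert $\Delta u=v_t+g(v)$ and eliminate $v_t$. As $\rho\le t$ on the support, we get
\begin{equation}\label{KS}
t\nabla v-\frac xt\,(x\cdot\nabla v)+x\,g(v)=f,\qquad\|f\|_{L^2}\lesssim1 .
\end{equation}
Let $X=\|\rho g(v)\|_{L^2}$, which is finite. Then $t\|\nabla v\|_{L^2(\rho\le t/2)}\lesssim1+X$. Multiplying \eqref{KS} by $x\,g(v)$ and integrating by parts, we obtain
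\[
X^2\le CX+\frac1{(r+1)t}\int\big(d\,t^2-(d+2)\rho^2\big)|v|^{r+1}dx\lesssim X+t\int|v|^{r+1}dx .
\]
The region $\rho\geq t/2$ contributes at most $2X\|v\|_{L^2}\lesssim X$ to the last term. On the ball $\rho\le t/2$ we use the Gagliardo--Nirenberg inequality. With $\beta=d(r-1)/2\in(1,2]$, this yields
\[
X^2\lesssim X+t^{1-\beta}(1+X)^\beta .
\]
Hence $X\lesssim1$ once $t$ exceeds a constant. For smaller $t$ the lemma follows from $E_{u_t}\lesssim1$.
\end{proof}

\section{Proof of Theorem 1}

\subsection{Preliminary results}

In this section Hyp A holds. We set
\[
\psi=\rho^mu,\qquad G=\rho^mg(u_t),
\]
with $G=0$ for $t<t_0$. For a function $f(\rho,\omega)$, let
\[
\|f\|_*=\sum_{T\in2^{\mathbb Z}}\Big(\int_T^{2T}\!\!\int_{\mathbb S^{d-1}}\rho f^2\,d\omega\,d\rho\Big)^{1/2}.
\]
We write $G_s$ for the restriction of $G$ to $C_s$, as a function of $(\rho,\omega)$. Each cone will be cut at a distance about $s^N$ from the axis, with $N>1$. All the errors will be controlled by
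\[
e_N(s)=\|G_s\mathbf 1_{\rho\le s^N}\|_*+s^{-N/2}.
\]

\begin{proposition}\label{near}
There is $\varepsilon_0=\varepsilon_0(d,r)\in(0,\frac12]$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, $0\le a\le1$ and $N=1+a+\varepsilon$. If $\cT(W)\lesssim W^{-a}$ for all $W>0$, then
\[
\int_W^{2W}e_N(s)\,ds\lesssim W^{(1-a-\varepsilon)/2}\qquad\text{for }W\geq1 .
\]
\end{proposition}

\begin{proof}
The term $s^{-N/2}$ has the required size. Below, $\delta$ denotes a positive number depending only on $d$ and $r$.

\emph{The region $\rho\le s$.} Here $W\le t\le4W$ and $\rho\le t/2$. For $\eta>0$, the Cauchy--Schwarz inequality gives
\[
\mathcal N^2:=\Big(\int_W^{2W}\|G_s\mathbf 1_{\rho\le s}\|_*ds\Big)^2\le C_\eta W^{2+\eta}\sup_{W\le t\le4W}\int_{\rho\le t/2}\rho^{1-\eta}|u_t|^{2r}dx .
\]
Put $X=W^{-a/2}$ and $Y=W^{-1}$. By the hypothesis and Lemma \ref{interior}, $u_t(t)$ extends from the ball $\rho\le t/2$ to a function $v$ on $\R^d$ with $\|v\|_{L^2}\lesssim X$ and $\|\nabla v\|_{L^2}\lesssim Y$. We can take $v$ radial if $u$ is. With $\eta=1$, the Gagliardo--Nirenberg inequality gives
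\[
\mathcal N^2\lesssim W^3X^{2r-d(r-1)}Y^{d(r-1)}\le
\begin{cases}W^{1-a-(2r-4)},&d=2,\\ W^{1-a-(5r-9)/2},&d=3.\end{cases}
\]
If $d=3$ and $u$ is radial, we take $\eta=3r-5$ instead. The radial bound $\rho^2v^2\lesssim XY$ and Hardy's inequality give
\[
\mathcal N^2\lesssim W^{3r-3}(XY)^{r-1}\int\rho^{8-5r}v^2dx\lesssim W^{3r-3}X^{9-4r}Y^{6r-9}\le W^{1-a-(3r-5)/2}.
\]
In every case of Hyp A we have $\mathcal N^2\lesssim W^{1-a-\delta}$.

\emph{The region $s\le\rho\le s^N$.} Fix a dyadic $T$ with $W/2\le T\le(2W)^N$. Only the values $s\in[W,2W]$ with $\max(s,t_0-s)\le2T$ contribute, and the integrals in $s$ below are taken over these values. Let
\[
I_s=[\max(T,s,t_0-s),4T],\qquad \langle f\rangle=T^{-1}\int_{I_s}f\,d\rho .
\]
Norms are taken on $\mathbb S^{d-1}$. Up to a constant, the contribution of $T$ is at most
\[
\mathcal N_T=T^\alpha\int\big\langle\|V\|_{2r}^{2r}\big\rangle^{1/2}ds .
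\]
Put $b=a$ if $u$ is radial, and $b=0$ otherwise. Our region lies in a time interval of length $O(T)$. The hypothesis, Proposition \ref{fields} and \eqref{ray} thus give
\begin{gather*}
\int\big\langle\|V\|_2^2+T^\alpha\|V\|_{r+1}^{r+1}\big\rangle ds\lesssim W^{-a},\qquad \int\big\langle\|H\|_2^2\big\rangle ds\lesssim\frac WT,\\
\int\big\langle\|V\|_{H^1}^2+T^\alpha\big\||V|^{\frac{r+1}2}\big\|_{H^1}^2\big\rangle ds\lesssim W^{-b}.
\end{gather*}
By \eqref{ray} we have $|\tau L(V^2)|\le|VH|+\tau^\alpha|V|^{r+1}$. Since $|I_s|\geq2T$, it follows that
\begin{equation}\label{Z}
Z:=\int\sup_{I_s}\|V\|_2^2\,ds\lesssim W^{-a}+\Big(\frac{W^{1-a}}T\Big)^{1/2}\lesssim W^{\varepsilon/2}\Big(\frac{W^{1-a}}T\Big)^{1/2}.
\end{equation}
Choose $\gamma\in[1,1+a]$ such that $W^\gamma/2\le T\le8W^{\gamma+\varepsilon}$.

Let $d=3$. The inequality $\|V\|_{2r}^{2r}\lesssim\|V\|_2^2\|V\|_{H^1}^{2r-2}$ on $\mathbb S^2$ gives
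\[
\big\langle\|V\|_{2r}^{2r}\big\rangle\lesssim\big(\sup_{I_s}\|V\|_2^2\big)^{r-1}\big\langle\|V\|_2^2\big\rangle^{2-r}\big\langle\|V\|_{H^1}^2\big\rangle^{r-1}.
\]
As $r\le2$, H\"older's inequality in $s$ yields
\[
\mathcal N_T^2\lesssim T^{2\alpha}Z^{r-1}W^{(1-a)(2-r)-b(r-1)}\lesssim W^{1-a+\varepsilon+\phi},
\]
where $\phi=(r-1)\big[(2\nu-\frac12)\gamma-\frac{1-a}2-b\big]$.

Let $d=2$ and $\theta=\frac{3-r}{r+1}$. Then
\[
\big\langle\|V\|_{2r}^{2r}\big\rangle\lesssim\sup_{I_s}\|V\|_2^2\,\big\langle\|V\|_\infty^{r+1}\big\rangle^{1-\theta}.
\]
We apply $\|f\|_\infty^2\lesssim\|f\|_2\|f\|_{H^1}$ to $f=|V|^{(r+1)/2}$. Since $\alpha(1+\theta)=2\theta$, we obtain
\[
\mathcal N_T^2\lesssim T^{2\alpha}ZW^\theta\big(T^{-\alpha}W^{-\frac{a+b}2}\big)^{1-\theta}\lesssim W^{1-a+\varepsilon+\phi},
\]
where now $\phi=(2\theta-\frac12)\gamma-\frac{1-a}2+\theta-\frac{(a+b)(1-\theta)}2$.

In each case $\phi$ is an affine function of $(a,\gamma)$ on a triangle. Its values at the vertices are
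\[
\begin{array}{l|ccc}
(a,\gamma)&(0,1)&(1,1)&(1,2)\\ \hline
d=3,\ b=0:\quad\phi/(r-1)&2\nu-1&2\nu-\frac12&4\nu-1\\[2pt]
d=3,\ b=a:\quad\phi/(r-1)&2\nu-1&2\nu-\frac32&4\nu-2\\[2pt]
d=2,\ b=0:\quad\phi&3\theta-1&\frac72\theta-1&\frac{11}2\theta-\frac32\\[2pt]
d=2,\ b=a:\quad\phi&3\theta-1&4\theta-\frac32&6\theta-2.
\end{array}
\]
By \eqref{range} we have $\nu<\frac12$, and $\theta<\frac13$ when $d=2$. For nonradial data, Hyp A says that $\nu<\frac14$ if $d=3$ and that $\theta<\frac3{11}$ if $d=2$. Hence $\phi\le-\delta$. There are $O(\ln(2W))$ values of $T$, so we may take $\varepsilon_0=\min(\delta/3,1/2)$.
\end{proof}

We now fix $\varepsilon\in(0,\varepsilon_0]$ with $1/\varepsilon\notin\mathbb N$ and $(2+\varepsilon)\nu<1$. We assume from here on that
\begin{equation}\label{norm}
2t_0\le s_0^{1+\varepsilon},\qquad 1-s_0^{-\varepsilon}\geq\max(2\nu,0.99).
\end{equation}
Let $1+\varepsilon\le N\le3$. At points where $s\geq s_0$ and $\tau\geq s^N/2$, we then have
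\begin{equation}\label{far}
t\geq t_0,\qquad \rho/\tau\geq\max(2\nu,0.99),\qquad \tau|G|\le|y|\le2\tau|G| .
\end{equation}
The next lemma says that in this region $|y|$ hardly exceeds $\tau^{-\nu}$.

\begin{lemma}\label{excess}
Let $z=(|y|-\tau^{-\nu})_+$. For $s\geq s_0$,
\[
\int_{s^N}^\infty\!\int_{\mathbb S^{d-1}}z^2\,d\omega\,\frac{d\tau}\tau\lesssim e_N(s)^2 .
\]
\end{lemma}

\begin{proof}
Fix $(s,\omega)$, and let a dot denote $\tau\partial_\tau$. Put
\[
p=(|V|-\tau^{-\nu})_+,\qquad Q=\tau^{-2\nu}\int_0^{\tau^\nu p}\big((1+\xi)^r-1\big)d\xi .
\]
Since $z=\tau^{-\nu}((1+\tau^\nu p)^r-1)$, we have $p\le z$, $0\le Q\le pz$ and $\dot Q\le z(\dot p+\nu p)$. Where $p>0$, \eqref{ray} and \eqref{far} give
\[
2\dot p\le|H|-\frac\rho\tau|y|+2\nu\tau^{-\nu}\le|H|-\frac\rho\tau z .
\]
Therefore, for $\tau\geq s^N/2$,
\[
2\dot Q+2p\dot p\le(z+p)\Big(|H|-\frac\rho\tau z\Big)+2\nu pz\le2z|H|-\frac{z^2}2\le4H^2-\frac{z^2}4 .
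\]
Integrating from $\tau_1\in[s^N/2,s^N]$, we get
\[
\int_{s^N}^\infty z^2\frac{d\tau}\tau\le12\,y(\tau_1)^2+32s^{-N}\int_{s^N/2}^\infty H^2d\tau .
\]
It remains to average in $\tau_1$, integrate in $\omega$, and use \eqref{ray} and \eqref{far}.
\end{proof}

The value of the constant in the following elementary inequality will matter.

\begin{lemma}\label{hardy}
If $q:(0,\infty)\to[0,1]$ is measurable, then
\[
\Big(\int_0^\infty q^rds\Big)^2\le\frac{2r^2}{r^2-1}\int_0^\infty s\,q^{r+1}ds .
\]
\end{lemma}

\begin{proof}
Let $\ell>0$. The maximum of $q^r-\frac{rs}{(r+1)\ell}q^{r+1}$ over $q\in[0,1]$ is attained at $q=\min(1,\ell/s)$. The integral of this maximum in $s$ equals $\frac{r\ell}{2(r-1)}$. Hence
\[
\int q^rds\le\frac r{(r+1)\ell}\int sq^{r+1}ds+\frac{r\ell}{2(r-1)},
\]
and we optimize in $\ell$.
\end{proof}

We can now prove the main estimate.

\begin{proposition}\label{multiplier}
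Let $W\geq s_0$ and $\cE=\int_{s_0}^We_N(s)ds$. Then
\[
\sup_{s\le W}\ s\int_{C_s}|\db u|^2+\iint_{s\le W}s|u_t|^{r+1}dx\,dt\lesssim1+\cE^2 .
\]
\end{proposition}

\begin{proof}
\emph{The identity.} The equation for $\psi$ is
\begin{equation}\label{psi}
\Lb L\psi+\rho^{-2}\big(m(m-1)-\Delta_\omega\big)\psi=-G .
\end{equation}
The identities below hold after integration in $\omega$. The energy identity, multiplied by $s$, is
\[
\Lb\big(s\rho^{2m}|\db u|^2\big)+L\big(s\rho^{2m}((\Lb u)^2+\rho^{-2}|\nabla_\omega u|^2)\big)-2\rho^{2m}|\db u|^2=-4sG\psi_t .
\]
Let $Q=|\nabla_\omega\psi|^2+m(m-1)\psi^2$. Multiplying \eqref{psi} by $4\rho L\psi$ gives
\[
\Lb\big(2\rho(L\psi)^2\big)+L(2Q/\rho)+2(L\psi)^2+2Q/\rho^2=-4\rho\,G\,L\psi .
\]
Moreover $(L\psi)^2+Q/\rho^2=\rho^{2m}|\db u|^2+L(m\psi^2/\rho)$. Adding, we find
\begin{equation}\label{identity}
\Lb A+LB=-4s\rho^{2m}|u_t|^{r+1}-4\rho\,G\,L\psi,
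\end{equation}
with the nonnegative densities
\begin{align*}
A&=2\rho(L\psi)^2+s\rho^{2m}|\db u|^2,\\
B&=\rho^{2m}\big(s(\Lb u)^2+2\tau\rho^{-2}|\nabla_\omega u|^2+2m^2u^2/\rho\big).
\end{align*}

Fix $T>W^N$. For $s_0\le w\le W$, we integrate \eqref{identity} over the region
\[
\mathcal R_w=\{t\geq t_0,\ s\le w,\ \tau\le T\}.
\]
This is legitimate because $u\in H^2_{loc}$. The axis contributes nothing. Indeed, the radial flux $B-A$ is locally $\rho^{2m}O(|\partial u|^2+u^2)$, so $(B-A)/\rho$ is integrable near the axis, and the flux through $\{\rho=\rho_0\}$ tends to zero along a sequence $\rho_0\to0$. The flux through $\{\tau=T\}$ is nonnegative, and the initial term is $O(M)$. Set
\[
F(w)=\iint_{s=w,\ \tau\le T}A\,d\rho\,d\omega,\qquad D(w)=\iint_{\mathcal R_w}s|u_t|^{r+1}dx\,dt .
\]
We obtain
\begin{equation}\label{basic}
\frac12F(w)+D(w)\le C+\iiint_{\mathcal R_w}\rho\,|G|\,|L\psi|\,ds\,d\tau\,d\omega .
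\end{equation}
The number $F^*=\sup_{w\le W}F(w)$ is finite by the trace theorem. By the Cauchy--Schwarz inequality on each cone, the part $\tau\le s^N$ of the last integral is at most $\cE\sqrt{F^*}$.

\emph{The part $\tau\geq s^N$.} For fixed $(\tau,\omega)$ with $s_0^N\le\tau\le T$, the variable $s$ runs over $[s_0,\min(w,\tau^{1/N})]$. With integrals over this interval, define
\[
Y=\int|y|\,ds,\qquad Y_1=\int z\,ds,\qquad P=\int\frac{|\Delta_\omega\psi|+|\psi|}\tau\,ds,
\]
and $Y_0=Y-Y_1$. We integrate \eqref{psi} along the incoming ray, starting from $s=s_0$, where $L\psi=0$. By \eqref{far},
\[
\tau|L\psi(s)|\le\frac12\int_{s_0}^s|y|\,ds'+CP .
\]
It follows that
\begin{equation}\label{echo}
\int\rho\,|G|\,|L\psi|\,ds\le\frac1\tau\Big(\frac14Y^2+CYP\Big).
\end{equation}
Let $\|\cdot\|$ be the norm of $L^2(d\omega\,d\tau/\tau)$. By \eqref{vf}, for each $s$,
\[
\int_{s^N}^\infty\!\int\frac{|\Delta_\omega\psi|^2+\psi^2}{\tau^2}\,d\omega\frac{d\tau}\tau\lesssim s^{-N}+s^{1-2N}\lesssim s^{-N}.
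\]
Minkowski's inequality and Lemma \ref{excess} therefore give $\|P\|+\|Y_1\|\lesssim\cE$.

To estimate $Y_0$, put $q=\min(1,\tau^\nu|V|)$. Then
\[
Y_0=\tau^{-\nu}\int q^rds,\qquad \tau^{-2\nu}q^{r+1}\le\tau^{2m+1}|u_t|^{r+1}.
\]
Since $r>5/3$, the constant in Lemma \ref{hardy} is less than $25/8$. Using \eqref{far} and $2m\le2$, we get
\[
\frac14\|Y_0\|^2\le\frac{25}{32}\,(0.99)^{-2}D(w)\le\frac45D(w).
\]
By Young's inequality, the integral of \eqref{echo} in $(\tau,\omega)$ is at most $\frac9{10}D(w)+C\cE^2$. Thus \eqref{basic} becomes
\[
\frac12F(w)+\frac1{10}D(w)\le C+C\cE^2+\cE\sqrt{F^*}.
\]
We take the supremum over $w\le W$, absorb $F^*$, and let $T\to\infty$.
\end{proof}

\subsection{Proof of Theorem 1}

Choose $s_0$ so large that \eqref{norm} holds with $t_0=s_0+R$, and move the initial time to $t_0$. The solution is then admissible, with $M$ controlled by $R$ and the norm of the data.

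Suppose that $\cT(W)\lesssim W^{-a}$ for some $a\in[0,1]$ with $a+\varepsilon\neq1$, and take $N=1+a+\varepsilon$. Proposition \ref{near} gives $\cE^2\lesssim1+W^{1-a-\varepsilon}$. Proposition \ref{multiplier} and \eqref{tailflux} then give
\[
\cT(W)\lesssim W^{-\min(1,a+\varepsilon)}.
\]
Starting from $a=0$, we reach $a=1$ after finitely many steps. One more application of the two propositions yields
\begin{equation}\label{final}
\cT(W)\lesssim\frac1W,\qquad\int_W^{2W}e_{2+\varepsilon}\,ds\lesssim W^{-\varepsilon/2},\qquad\iint s|u_t|^{r+1}dx\,dt\lesssim1 .
\end{equation}
This proves \eqref{main1}. Note that \eqref{final} holds for every admissible solution satisfying Hyp A and \eqref{norm}.

Now let $t\geq\max(4,t_0)$ and $0<W\le\sqrt t$. Since $\rho Lu=Su-su_t$, the bounds \eqref{vf} give
\[
\int_{s\le W}|\db u|^2dx\lesssim\frac{W^2}{t^2}\le\frac1{W\sqrt t}.
\]
We have $|\partial u|^2\le3u_t^2+2|\db u|^2$, and the shell $0\le s\le W$ has volume $O(Wt^{2m})$. H\"older's inequality, \eqref{energy} and \eqref{final} thus imply
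\begin{equation}\label{split}
E_u(t)\le\frac KW+C\big(Wt^{2m}\big)^{\frac{r-1}{r+1}}\big(-E_u'(t)\big)^{\frac2{r+1}}
\end{equation}
for some constant $K$. Whenever $E_u(t)>2K/\sqrt t$, we may take $W=2K/E_u(t)$. This gives
\[
-E_u'\gtrsim K^{-\frac{r-1}2}t^{\alpha-1}E_u^r .
\]
We may assume that $E_u$ never vanishes. Since $(\Theta^{r-1})'\lesssim t^{\alpha-1}$, there is $c>0$, independent of $K$, such that the function
\[
E_u^{1-r}-cK^{-\frac{r-1}2}\Theta^{r-1}
\]
is nondecreasing on every interval where $E_u>2K/\sqrt t$. At all other large times it is positive, because $\Theta=o(\sqrt t)$. It is therefore bounded below by a constant. This proves \eqref{main2}, and shows that $\limsup\Theta E_u\lesssim\sqrt K$.

In particular $E_u\to0$. Letting $t_2\to\infty$ in \eqref{cone}, we obtain
\[
\int_{s\geq W}|\partial u(t)|^2dx\le\frac2W\int_t^\infty\!\!\int s|u_t|^{r+1}dx\,dt' .
\]
By \eqref{final} the last integral tends to zero. Hence \eqref{split} holds with any given $K>0$ once $t$ is large, and $\Theta E_u\to0$. \qed

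\section{Proof of Theorem 2}

\subsection{Preliminary results}

In this section all functions are radial, $\varepsilon$ is as in Section 3, and $N=2+\varepsilon$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For a large parameter $\Lambda$ we set
\begin{gather*}
s_0=\Lambda,\qquad\Lambda_1=\Lambda^{1+\varepsilon/2},\qquad t_0=\tfrac12\Lambda^{1+\varepsilon},\\
U(s)=\chi(s/\Lambda)-\chi(s/\Lambda_1),\qquad\varphi=\rho^{-m}U(t-\rho).
\end{gather*}
Let $u$ be the solution which has the same Cauchy data as $\varphi$ at $t=t_0$.

This solution is admissible, with $M$ independent of $\Lambda$. Indeed, $\rho\geq t_0/2$ on the support of the data, and $\int(sU'^2+s^2U''^2+U^2/t_0)ds\lesssim1$. We have
\[
L\varphi=-m\varphi/\rho,\qquad S\varphi=\rho^{-m}(sU'-mU),\qquad\Box\varphi=m(m-1)\rho^{-m-2}U .
\]
Finally, at $t=t_0$ the difference $u_{tt}-\varphi_{tt}=-\Box\varphi-g(\varphi_t)$ satisfies
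\[
t_0^2\|u_{tt}-\varphi_{tt}\|_{L^2}^2\lesssim\Lambda_1t_0^{-2}+t_0^{2\alpha}\Lambda^{1-2r}\lesssim1 .
\]
So \eqref{final} holds uniformly for large $\Lambda$.

For $s\geq\Lambda$ we write $v_s(\rho)=\psi_t(s+\rho,\rho)$, and we define
\[
n(s)=v_s(s^N),\qquad e(s)=e_N(s)\ln s .
\]
We extend $n$ by zero for $s<\Lambda$. By \eqref{final} and the first inequality in \eqref{Z}, used with $a=1$ and $T$ comparable to $W^N$,
\begin{equation}\label{ne}
\int_W^{2W}n^2ds\lesssim\frac1W,\qquad\int_\Lambda^\infty e(s)\,ds\lesssim\Lambda^{-\varepsilon/4}.
\end{equation}
We compare $v_s$ with an explicit profile. Let $\mu(\rho)=\min(\rho^{\alpha-1},\rho^{-1/2})$, which equals $\rho^{\alpha-1}$ for $\rho\geq1$. Put
\[
\bar v_s(\rho)=n(s)\Big(1+\frac{r-1}2|n(s)|^{r-1}\int_0^\rho\mu\Big)^{-\frac1{r-1}},\qquad\bar G_s=-2\bar v_s'=\mu\,g(\bar v_s).
\]
Observe that $1+\int_0^\rho\mu$ is comparable to $\Theta(\rho)^{r-1}$, and that $\rho^{1/2}|\bar G_s|$ is nonincreasing.

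\begin{lemma}\label{profile}
For $s\geq\Lambda$ we have $|\bar v_s|\lesssim1/\Theta$ and
\[
\sup_{\rho\geq s^N}|v_s-\bar v_s|+\|G_s-\bar G_s\|_*\lesssim e(s).
\]
\end{lemma}

\begin{proof}
We omit the index $s$. Let $T\geq s^N/2$. By \eqref{ray}, on $T/2\le\rho\le T$ the function $p=|V|-\int_{T/2}^\rho|H|/(2\tau)$ satisfies $p'\le-cT^{\alpha-1}p_+^r$. Hence $p(T)\lesssim T^{-\nu}$. The integral is $O(T^{-1/2})$, so
\[
|v(\rho)|\lesssim\rho^{-\nu}\qquad\text{for }\rho\geq s^N/2 .
\]
In particular $|n|\lesssim1$, which implies $|\bar v|\lesssim1/\Theta$. Equation \eqref{ray0} can be written as
\[
2\rho v'+\rho^\alpha g(v)=\tilde H:=\frac{\rho^{m+1}}\tau h+\frac s{2\tau}\big(2mv+\rho^\alpha g(v)\big),
\]
and we have $\int_T^{2T}|\tilde H|\,d\rho/\rho\lesssim T^{-1/2}+s/T\lesssim T^{-1/2}$.

Let $v^0$ be either $0$ or $\bar v$. Put $w=v-v^0$ and $f=\rho^\alpha(g(v)-g(v^0))$. Then $2\rho w'+f=\tilde H$, and $f$ has the sign of $w$. On $[T,2T]$, $|f|$ is comparable to $T^\alpha(|v^0|+|w|)^{r-1}|w|$, which is $O(|w|)$. On this interval, Gronwall's lemma gives
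\[
\sup|v^0|\lesssim\inf|v^0|,\qquad\sup|w|\lesssim\inf|w|+T^{-1/2}.
\]
So either $\sup|w|\lesssim T^{-1/2}$ or $\sup|w|\lesssim\inf|w|$. In both cases
\begin{equation}\label{harnack}
\sup_{[T,2T]}|f|\lesssim\int_T^{2T}|f|\frac{d\rho}\rho+T^{-1/2}.
\end{equation}

First take $v^0=0$ and $T=s^N/2$. Then $f=\rho G$, and \eqref{harnack} gives $s^{N\alpha}|n|^r\lesssim e_N(s)$. Since $|\bar G|\le\mu|n|^r$, we deduce that
\[
|n-\bar v(s^N)|+\|(G-\bar G)\mathbf 1_{\rho\le s^N}\|_*\lesssim e(s).
\]
Next take $v^0=\bar v$, so that $f=\rho(G-\bar G)$. Integrating $2\rho|w|'+|f|\le|\tilde H|$ gives
\[
\sup_{\rho\geq s^N}|w|+\int_{s^N}^\infty|f|\frac{d\rho}\rho\lesssim e(s).
\]
We conclude by summing \eqref{harnack} over $T=2^js^N$, $j\geq0$.
\end{proof}

The passage of a wave through the origin is described by the following operator. For $\zeta>0$, let
\[
k(\zeta)=\mathbf 1_{\zeta<1}\quad(d=3),\qquad k(\zeta)=\frac1\pi\int_0^{\min(1,1/\zeta)}\frac{d\theta}{\sqrt{\theta(1-\theta)(1-\theta\zeta)}}\quad(d=2).
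\]
For $f\in L^1(0,\infty)$ we define
\[
\cK f(\xi)=\frac12\int_0^\infty f(\rho)\,k\Big(\frac\xi{2\rho}\Big)d\rho\quad(\xi>0),\qquad\cK f(\xi)=0\quad(\xi<0).
\]

\begin{lemma}\label{balance}
Let $\tilde G_s=G_s+m(m-1)\rho^{-2}U(s)\mathbf 1_{s+\rho\geq t_0}$. Then, as distributions in $\sigma$,
\[
U(\sigma)=\int_\Lambda^\infty\cK\tilde G_s(\sigma-s)\,ds .
\]
\end{lemma}

\begin{proof}
Let $X$ vanish near $+\infty$, with $X'\in C_c^\infty(\R)$. Put $f=-X'$ if $d=3$, and $f(s)=-\frac1\pi\int_0^\infty X'(s+\eta)\eta^{-1/2}d\eta$ if $d=2$. In both cases $X(s)=\int_0^\infty f(s+\eta)\eta^{m-1}d\eta$. The spherical mean of the plane wave $f(t-x_1)$ is a constant multiple of $\rho^{-m}\Phi(t-\rho,\rho)$, where
\[
\Phi(s,\rho)=\int_0^{2\rho}f(s+\eta)\,\eta^{m-1}\Big(1-\frac\eta{2\rho}\Big)^{m-1}d\eta=-\int_0^\infty X'(s+\xi)\,k\Big(\frac\xi{2\rho}\Big)d\xi .
\]
Thus $\rho^{-m}\Phi$ is a smooth free wave, which vanishes for large $s$. As $\rho\to\infty$, $\Phi(\cdot,\rho)$ converges to $X$ in $C^1_{loc}$.

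The function $w=u-\varphi$ has zero data and satisfies $\Box w=-\rho^{-m}\tilde G$. Green's formula gives
\[
\int\rho^m\big(w_t\,\Phi-w\,\partial_s\Phi\big)(t)\,d\rho=-\iint_{s+\rho\le t}\tilde G_s\Phi\,d\rho\,ds,
\]
where $\partial_s\Phi$ is taken at fixed $\rho$. Only a bounded interval of values of $s$ is involved. On it, $\rho^mu$ and $\rho^mu_t$ tend to zero in $L^2(ds)$, because $E_u\to0$ by Theorem \ref{th1}. So the left-hand side tends to
\[
-\int(U'X-UX')\,ds=2\int UX'\,ds .
\]
By Lemma \ref{profile}, $\tilde G$ is integrable on this strip. Also $\int|X'(s+\xi)|k(\xi/2\rho)d\xi$ is bounded there, since $k$ is bounded apart from a logarithmic singularity at $1$. Hence the right-hand side tends to $2\iint X'(\sigma)\cK\tilde G_s(\sigma-s)\,ds\,d\sigma$.
\end{proof}

We write $\|\cdot\|_{\mathcal M}$ for the total variation of a measure on $\R$.

\begin{lemma}\label{kernel}
\begin{enumerate}
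\item We have $\|(\cK f)'\|_{\mathcal M}\lesssim\|f\|_*$.
\item If $n(s)\ne0$, then $(\cK\bar G_s)'=n(s)(\delta_0-\pi_s)$, where $\pi_s$ is a probability measure on $(0,\infty)$. For every $\lambda\geq1$,
\[
\pi_s\big\{\xi:\ \lambda^{-1}\le|n(s)|\Theta(\xi)\le\lambda\big\}\geq1-C\lambda^{-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By dyadic decomposition and scaling, we may assume that $f$ is supported in $[1,2]$. The jump of $\cK f$ at $0$ is $\frac12\int f$. If $d=3$, then $(\cK f)'(\xi)=-\frac14f(\xi/2)$ for $\xi>0$, and we are done.

Let $d=2$. For $\zeta<1$, $k$ is the complete elliptic integral $\frac2\pi\int_0^{\pi/2}(1-\zeta\sin^2\vartheta)^{-1/2}d\vartheta$, and for $\zeta>1$ we have $k(\zeta)=\zeta^{-1/2}k(1/\zeta)$. As $\zeta\uparrow1$, the classical expansion of this integral is $k=-k_1\ln(1-\zeta)+k_2$, with $k_1,k_2$ analytic near $1$ and $k_1(1)=1/\pi$. Hence $k+\frac1\pi\ln|1-\zeta|$ is absolutely continuous across $\zeta=1$, and
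\[
k'-\frac1\pi\,\mathrm{p.v.}\frac{\mathbf 1_{|1-\zeta|<1/2}}{1-\zeta}\in L^1(0,\infty).
\]
The integrable part contributes $O(\|f\|_{L^1})$ to $\|(\cK f)'\|_{\mathcal M}$. The principal value contributes a function supported in $[1,6]$, which differs from a multiple of the Hilbert transform of $f$ at $\xi/2$ by $O(\|f\|_{L^1})$. Its $L^1$ norm is therefore $O(\|f\|_{L^2})$.

(2) We omit $s$ and assume $n>0$. If $d=3$, then $\cK\bar G(\xi)=\bar v(\xi/2)$. If $d=2$, then
\[
\cK\bar G(\xi)=\int_0^1\frac{Q(\theta\xi/2)\,d\theta}{\pi\sqrt{\theta(1-\theta)}},\qquad Q(\eta)=\frac12\int_\eta^\infty\frac{\rho^{1/2}\bar G(\rho)}{\sqrt{\rho-\eta}}\,d\rho .
\]
Here $Q(0)=n$, and $Q$ is nonincreasing because $\rho^{1/2}\bar G$ is. Splitting the integral at $\rho=2\eta$, we find
\[
\bar v(\eta)\le Q(\eta)\le\eta\bar G(\eta)+\sqrt2\,\bar v(2\eta)\lesssim\bar v(\eta/2).
\]
Moreover $\Theta(\xi)\lesssim\theta^{-\nu'}\Theta(\theta\xi/4)$ for a fixed $\nu'\in(\nu,\frac12)$. In both dimensions, then, $p=\cK\bar G/n$ decreases from $1$ to $0$ on $(0,\infty)$, and
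\[
1-C(n\Theta(\xi))^{r-1}\le\frac{\bar v(\xi/2)}n\le p(\xi)\le\frac C{n\Theta(\xi)}.
\]
We take $\pi_s=-dp$ and use $r-1>\frac12$.
\end{proof}

\subsection{Proof of Theorem 2}

Below, $o(1)$ refers to the limit $\Lambda\to\infty$.

\emph{Step 1: an equation for $n$.} We differentiate the identity of Lemma \ref{balance} and apply Lemma \ref{kernel}. This gives
\[
n=U'+\int n(s)\,\pi_s(\cdot-s)\,ds+\mathfrak e_0 .
\]
By Lemma \ref{profile} and \eqref{ne}, the error satisfies
\[
\|\mathfrak e_0\|_{\mathcal M}\lesssim\int\|\tilde G_s-\bar G_s\|_*ds\lesssim\Lambda^{-\varepsilon/4}+\Lambda_1/t_0=o(1).
\]
Put $\lambda(s)=(\ln s)^4$, and call $s$ \emph{good} if $\lambda(s)^{-1}\le s|n(s)|\le\lambda(s)$. If $s$ is not good, then $|n|\le(s^{-1}+sn^2)/\lambda$. Summing \eqref{ne} over dyadic intervals, we get
\begin{equation}\label{bad}
\int_{s\text{ not good}}|n|\,ds+\int_\Lambda^\infty|n|\lambda^{-1/2}ds\lesssim\frac1{\ln\Lambda}.
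\end{equation}
Define the interval
\[
I(s)=\big\{\sigma>0:\ |\ln\Theta(\sigma)-\ln s|\le\sqrt{\ln s}\big\}.
\]
As $\nu<\frac12$, we have $I(s)\subset[s^2,\infty)$ when $\Lambda$ is large. Suppose that $s$ is good and that $\lambda^{-1}\le|n(s)|\Theta(\xi)\le\lambda$. Then $s\lambda^{-2}\le\Theta(\xi)\le s\lambda^2$, so $\xi\geq s$ and $s+\xi\in I(s)$. By Lemma \ref{kernel}, the mass of $\pi_s(\cdot-s)$ outside $I(s)$ is thus $O(\lambda^{-1/2})$.

For good $s$, let $\Pi(s,\cdot)$ be the probability measure obtained from $\pi_s(\cdot-s)$ by spreading this outside mass uniformly over $I(s)$. For the other $s\geq\Lambda$, let $\Pi(s,\cdot)$ be the uniform probability on $I(s)$. Then $\Pi$ is a Markov kernel on $[\Lambda,\infty)$. Letting it act on measures, we obtain from \eqref{bad}
\[
n=U'+\Pi n+\mathfrak e,\qquad\|\mathfrak e\|_{\mathcal M}=o(1).
\]
All these measures are supported in $[\Lambda,\infty)$. Iteration gives
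\begin{equation}\label{series}
n=\sum_{i\geq0}\Pi^i(U'+\mathfrak e),
\end{equation}
where the sum is finite on each bounded set.

\emph{Step 2: the echoes do not cancel.} Let $J_0=[\Lambda,2\Lambda]$ and $J_0'=[\Lambda_1,2\Lambda_1]$, and set
\[
J_{j+1}=\bigcup_{s\in J_j}I(s),\qquad J'_{j+1}=\bigcup_{s\in J'_j}I(s).
\]
We claim that for large $\Lambda$ all these intervals are pairwise disjoint.

Suppose that $\nu>0$. For $\sigma\in I(s)$ we have
\[
\ln\ln\sigma=\ln\ln s+\ln(1/\nu)+O\big((\ln s)^{-1/2}\big).
\]
The errors decrease geometrically under iteration. Hence, uniformly in $j$, the quantity $\ln\ln\sigma-\ln\ln\Lambda-j\ln(1/\nu)$ equals $o(1)$ on $J_j$ and $\ln(1+\frac\varepsilon2)+o(1)$ on $J_j'$. The claim follows, since $0<\ln(1+\frac\varepsilon2)<\ln(1/\nu)$.

Suppose that $\nu=0$, and write $J\prec J'$ when $\inf J'\geq(\sup J)^{1+\varepsilon/4}$. For $\sigma\in I(s)$ we now have $\ln\ln\sigma=(r-1)\ln s+O(\sqrt{\ln s})$. So the map $J\mapsto\bigcup_{s\in J}I(s)$ preserves $\prec$ on subsets of $[\Lambda,\infty)$. As $J_0\prec J_0'\prec J_1$, the claim follows by induction.

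Now $U'$ is a probability density on $J_0$ minus a probability density on $J_0'$. The claim therefore gives $\sum_i(\Pi^iU')(J_j)=1$. A path of the Markov chain which visits $J_j$ continues through $J_{j+1},J_{j+2},\dots$ and never returns. Hence $\sum_i\Pi^i(s,J_j)\le1$ for every $s$, and \eqref{series} yields
\begin{equation}\label{mass}
\int_{J_j}n\,ds\geq1-\|\mathfrak e\|_{\mathcal M}=1-o(1)\qquad\text{uniformly in }j\geq0 .
\end{equation}

\emph{Step 3: the energy of an echo.} Let $s$ be good, and put
\[
\Gamma_s=\{\rho:\ 1\le|n(s)|\Theta(\rho)\le2\}.
\]
Since $N\nu<1$, we have $\rho\geq s^N$ on $\Gamma_s$. On this interval $|\bar v_s|\geq c|n(s)|$, so Lemma \ref{profile} gives
\[
\int_{\Gamma_s}v_s^2\,\Theta'(\rho)\,d\rho\geq\frac{(c|n(s)|-Ce(s))_+^2}{|n(s)|}\geq c^2|n(s)|-2cCe(s).
\]
We integrate over the good $s\in J_j$. By \eqref{ne}, \eqref{bad} and \eqref{mass}, the result is at least $c^2/2$ for every $j$, provided that $\Lambda$ is large. We fix such a $\Lambda$.

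The space-time regions used for different $j$ are disjoint. In each of them $\rho\le t\le2\rho$, so that $\Theta'(\rho)\lesssim\Theta'(t)$. Let $T_j$ be the supremum of $t$ over the regions of index at most $j$. Then
\[
\int_{t_0}^{T_j}E_u(t)\Theta'(t)\,dt\gtrsim j,
\]
which proves \eqref{main3}. The second assertion follows because $\Theta'\Theta^{-1}(\ln\Theta)^{-1-\delta}$ is integrable at infinity.

If $\nu>0$, then $\Theta(\rho)\le2s\lambda(s)$ on $\Gamma_s$, and Step 2 gives $\ln\ln T_j=O(j)$ as $j\to\infty$. If $t^\nu(\ln t)E_u(t)$ tended to zero, the last integral would be $o(j)$, a contradiction.

Finally, these conclusions are unchanged if we replace $u$ by the solution $t_0^{-\kappa}u(t_0(1+t),t_0x)$, where $\kappa=\frac{r-2}{r-1}$. Its data at $t=0$ are
\[
u_0=t_0^{\nu-1}\rho^{-m}U(t_0(1-\rho)),\qquad u_1=t_0^{\nu}\rho^{-m}U'(t_0(1-\rho)).
\]
They are smooth and compactly supported in $\{\frac12<\rho<1\}$, and their $C^l$ norms are $O(\Lambda^{-1/2+(l+1)\varepsilon})$. Since $\varepsilon$ may be taken smaller than $1/(2l+2)$, these norms are as small as we wish when $\Lambda$ is large. \qed

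\end{document}
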